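\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\meas}{meas}

\title{Universal Diagonal Forms of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(k)$ be the least number of variables in a diagonal form of degree $k$, with positive integer coefficients, that represents every positive integer. Z.-W. Sun has conjectured that $s(k) \le 2k-1$. We prove that $s(k)$ has order of magnitude $k$ for all $k$ outside a set of logarithmic density zero, and that $s(k) \ll k\log^* k$ for every $k$.
\end{abstract}

\section{Introduction}

Let $k \ge 2$ be an integer, and let $g(k)$ be the least $s$ such that every positive integer is a sum of $s$ non-negative $k$th powers. The work of Dickson, Pillai and Mahler (see \cite{VW02}) shows that $g(k) = 2^k + \lfloor (3/2)^k \rfloor - 2$ for large $k$. Far fewer summands are needed if finitely many integers may be omitted. The corresponding number $G(k)$ was shown by Vinogradov to be $O(k\log k)$, and later work, up to that of Br\"udern and Wooley \cite{BW23}, did not change this order of magnitude. Very recently, Chow and Dietmann \cite{CD26} proved that $G(k) \ll k$. Davidson \cite{Da26} has obtained $G(k) < 6.22k$ for large $k$.

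One may instead keep all the integers and allow coefficients, as Ramanujan did for squares. The form
\begin{equation}\label{eq:form}
a_1x_1^k + a_2x_2^k + \dots + a_sx_s^k \qquad (a_1, \dots, a_s \in \mathbb N)
\end{equation}
is called \emph{universal} if it represents every positive integer with $x_1, \dots, x_s$ non-negative integers. Let $s(k)$ be the least $s$ for which a universal form \eqref{eq:form} exists. Sun \cite{Su17} conjectured that $s(k) \le 2k-1$, and even that this can be achieved with $a_1 + \dots + a_s = g(k)$.

Bounds for $G(k)$ say nothing about $s(k)$. They apply only beyond a threshold that depends on $k$, and the integers below that threshold must be represented with variables that may be much smaller than the degree, so that Weyl sums are of no use. We know of no published upper bound for general $k$ other than $s(k) \le g(k)$. Our main result gives Sun's bound, up to a constant factor, for almost all degrees.

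\begin{theorem}\label{thm1}
There are an absolute constant $C$ and a set $\mathcal E \subset \mathbb N$ with
\[ \sum_{k \in \mathcal E,\ k \le K} \frac 1k \ll \log\log K \qquad (K \ge 3) \]
such that $s(k) \le Ck$ for all $k \notin \mathcal E$.
\end{theorem}

The set $\mathcal E$ arises from an appeal to the Subspace Theorem, and we cannot show that it is empty. Little is lost for the exceptional degrees, however. Let $\log^* k$ be the number of times the logarithm must be applied to $k$ to reach a value at most $1$.

\begin{theorem}\label{thm2}
For all $k \ge 2$, one has $s(k) \ll k\log^* k$.
\end{theorem}

These results fall short of the full conjecture: the constant $C$ is large, and the sum of our coefficients is much greater than $g(k)$. The order of magnitude in Theorem \ref{thm1} is best possible. In fact, $k + o(k)$ variables do not suffice.

\begin{theorem}\label{thm3}
For all sufficiently large $k$, one has $s(k) \ge 1.15k$.
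\end{theorem}

We build a universal form from blocks of $O(k)$ variables, each of which reduces the integers in some range to much smaller remainders. The block for large integers comes from the method of Chow and Dietmann, which we rework to control the dependence on $k$; Lemmas \ref{lem:descent} and \ref{lem:large} are versions of arguments in \cite{CD26}. The other blocks have random coefficients. Averaging over coefficients is familiar from work such as \cite{BD14}, but here the coefficients must be tiny in comparison with the integers represented. Lemmas \ref{lem:medium}, \ref{lem:point}, \ref{lem:regular} and \ref{lem:subspace} deal with this difficulty.

\medskip

\paragraph*{\em Notation.}
All implied constants, as well as $C_0, C_1, \dots$, are absolute. We fix a sufficiently large power of two $Y_0$ and assume, except in Lemma \ref{lem:subspace}, that $k$ is sufficiently large. We write $e(x) = e^{2\pi ix}$ and $\mathbb T = \mathbb R/\mathbb Z$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. A \emph{form} is always of the shape \eqref{eq:form}, and $F \oplus F'$ is the sum of two forms in disjoint variables. We say that $F$ \emph{approximates $N$ to within $B$} if it takes a value in $[N-B, N]$.

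Suppose that $Y \ge Y_0$ and that $n$ is a positive integer with $n \le Y^{1/20}$. By Ingham's theorem \cite{In37}, the interval $(Y, Y + Y/n]$ contains $(1+o(1))Y/(n\log Y)$ primes. We may therefore fix disjoint sets $\mathcal P_1, \dots, \mathcal P_n$ of primes from this interval with
\[ |\mathcal P_i| \ge Y/(2n^2\log Y) \ge Y^{1/2}. \]
For $I \subseteq \{1, \dots, n\}$, let $x_I = \prod_{i \in I} p_i$, where the $p_i \in \mathcal P_i$ are chosen uniformly and independently. Note that $x_I \le 3Y^{|I|}$. Given $A \in \mathbb N$, we define
\[ g_I(\alpha) = \E\, e(\alpha x_I^k), \qquad G_I(\alpha) = \bigg( \frac 1A \sum_{a=1}^A |g_I(a\alpha)|^2 \bigg)^{1/2}, \qquad D(\alpha) = \frac 1A \sum_{a=1}^A e(a\alpha), \]
and we write $g_j, G_j$ when $I = \{1, \dots, j\}$. We shall often use the bound $|D(\alpha)| \le (2A\|\alpha\|)^{-1}$. The functions $g_{I,m}$ and $G_{I,m}$ are defined in the same way, with the indicator of the event $(x_I, m) = 1$ inserted in the expectation. A \emph{fibre of $m$} is a set $\{\alpha \in \mathbb T : m^k\alpha = \beta\}$. Finally, $\mathcal N(j,b,w)$ is the largest number of points $\alpha$ in a fibre of $m$ with $G_{I,m}(\alpha) \ge \frac 12 Y^{-w}$, the maximum being taken over all $J \subseteq I$ with $|I| = j$ and $|J| = b$, and all values $m$ of $x_J$.

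\section{Lemmas}

Let $F_0$ be the form in $8k+1$ variables whose coefficients are $1$ and eight copies of each of $1, 2, \dots, 2^{k-1}$. Our first lemma combines the Davenport--Heilbronn method \cite{DH46} with the greedy algorithm.

\begin{lemma}\label{lem:DH}
Let $V$ be a random variable whose values lie in $[0,M]$ and are values of a form $F$. Suppose that $1 \le B \le M$, $0 < \delta < 1/B$ and
\begin{equation}\label{eq:DH}
\int_{\delta < |\alpha| \le 1/B} |\E\, e(\alpha V)| \, d\alpha \le \frac 1{10M}.
\end{equation}
If $3M \le N \le 2^{k+2}M$ and $(M\delta)^2 \le 16^kN^{1/k}$, then $F \oplus F_0$ approximates $N$ to within $2B+1$.
\end{lemma}

\begin{proof}
Selberg's function $\phi(x) = \sin^2(\pi x)/(\pi^2x^2(1-x^2))$ is non-positive for $|x| \ge 1$. Its Fourier transform is $1 - |\xi| + (2\pi)^{-1}\sin 2\pi|\xi| \in [0,1]$ for $|\xi| \le 1$, and vanishes elsewhere. Put
\[ H(y) = B^{-1}\E\, \phi\big( (V-y)/B \big) = \int_{\mathbb R} \widehat\phi(B\alpha)\, \E\, e(\alpha V) \, e(-\alpha y) \, d\alpha. \]
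This function has integral $1$ and is non-positive outside $[-B, M+B]$, so $H(y_0) \ge 1/(3M)$ for some $y_0$. By \eqref{eq:DH},
\[ |H(y) - H(y_0)| \le 1/(5M) + 2\pi\delta^2|y - y_0|. \]
Hence $H > 0$ on a closed interval of length $\ell = 1/(50M\delta^2)$. Translating it by $B$, we get an interval $[y_1, y_1 + \ell] \subseteq [0, 3M]$, every point of which is approximated by $F$ to within $2B$. The hypotheses on $N$ give $\ell \ge 2^{-6k}N^{1-1/k}$.

It remains to approximate $y = N - y_1$ by $F_0$ to within $\max(1,\ell)$. We may suppose that $y \ge 1$. With $z = \lfloor y^{1/k} \rfloor$, we have $0 \le y - z^k \le 2^{2k-1}N^{1-1/k}$. Since $2^{uk+i} = 2^i(2^u)^k$, the other $8k$ variables of $F_0$ represent any integer whose non-zero binary digits lie in $8k$ consecutive places. Removing the leading $8k$ digits of $\lfloor y - z^k \rfloor$ leaves a remainder of at most $\max(1, 2^{-6k}N^{1-1/k})$.
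\end{proof}

Next, we record Vinogradov's bound for Weyl sums, with the dependence on the degree made explicit.

\begin{lemma}\label{lem:Weyl}
Let $d \ge 3$, $1/(16d) \le \tau \le 1$ and $Z \in \mathbb N$. Let $\varphi$ be a real polynomial of degree $d$ with leading coefficient $\alpha$, where $|\alpha - a/q| \le q^{-2}$, $(a,q) = 1$ and $Z^\tau \le q \le Z^{d-\tau}$. Then
\[ \bigg| \sum_{z=1}^Z e(\varphi(z)) \bigg| \le (2d)^{C_0d} Z^{1 - \tau/(C_0d^2\log d)}. \]
\end{lemma}

\begin{proof}
Let $H = \lfloor Z^{1-\tau/(2d)} \rfloor$, $\rho = \lceil 10d\log d \rceil$ and $r = (d-1)\rho$. Let $\mathcal J$ count the solutions of $\sum_{i \le r} (h_i^j - h_{r+i}^j) = 0$ $(1 \le j < d)$ with $1 \le h_i \le H$. The explicit form of Vinogradov's mean value theorem in \cite[Chapter VI, Theorem 1]{Ka93} gives
\[ \mathcal J \le r^{6r}(2d)^{4dr} H^{2r - d(d-1)/2 + \eta}, \qquad \eta = \frac {d(d-1)}2 \Big( 1 - \frac 1{d-1} \Big)^\rho \le \frac \tau4. \]
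Our sum equals $H^{-1}\sum_{z \le Z} T(z) + O(H)$, where $T(z) = \sum_{h \le H} e(\varphi(z+h))$. Let $\gamma_j(z)$ be the coefficient of $h^j$ in $\varphi(z+h)$. Up to a factor of modulus $1$, $T(z)^r$ is a fixed trigonometric polynomial evaluated at $(\gamma_1(z), \dots, \gamma_{d-1}(z))$. Its $j$th frequency lies in $[1, rH^j]$, and the squared moduli of its coefficients sum to at most $\mathcal J$. We apply Cauchy's inequality in the first $d-2$ frequencies and the large sieve in the last one to get
\[ \sum_{z \le Z} |T(z)|^{2r} \ll \nu r^d H^{d(d-1)/2}\mathcal J, \]
where $\nu$ is the largest number of $z$ for which $\gamma_{d-1}(z)$ lies in an arc of $\mathbb T$ of length $H^{1-d}$. As $\gamma_{d-1}(z) - d\alpha z$ is constant,
\[ \nu \ll (dZ/q + 1)(qH^{1-d} + 1) \ll d2^dZ^{1-\tau/2}. \]
The lemma follows by H\"older's inequality.
\end{proof}

We now turn to the large values of $G_I$. By Minkowski's inequality,
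\begin{equation}\label{eq:Mink}
G_I(\alpha) \le \E\, G_{I \setminus J}(x_J^k\alpha) \qquad (J \subseteq I).
\end{equation}

\begin{lemma}\label{lem:descent}
Let $\Phi(j,w)$ be defined for integers $0 \le j \le n$ and reals $w \ge 0$, with $\Phi(j,w) - 6kw$ non-decreasing in each variable. Suppose that whenever $\Phi(j,w) < kj$, there is an integer $b$ with $1 \le b \le j$ and
\begin{equation}\label{eq:step}
\mathcal N(j,b,w) \le Y^{\Phi(j,w) - \Phi(j-b,w) - w - 1}.
\end{equation}
Then $\meas\{ \alpha \in \mathbb T : G_j(\alpha) \ge 3Y^{-w} \} \le Y^{\Phi(j,w) - kj}$ for all $j$ and $w$.
\end{lemma}

\begin{proof}
Put $\lambda_j = (1 + 1/n)^jY^{-w} \le 3Y^{-w}$. We prove by induction on $j = |I|$, for all $w$ simultaneously, that $E = \{ \alpha : G_I(\alpha) \ge \lambda_j \}$ has measure at most $\mu = Y^{\Phi(j,w) - kj}$. This is trivial if $\mu \ge 1$, which by hypothesis covers $j = 0$. Otherwise, take $b$ as in \eqref{eq:step} and $J \subseteq I$ with $|J| = b$.

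Let $E_1$ be the set of $\alpha$ such that $G_{I \setminus U}(l^k\alpha) \ge Y^{|U|/3}\lambda_j$ for some non-empty $U \subseteq J$ and some value $l$ of $x_U$. There are at most $Y^u$ pairs $(U,l)$ with $|U| = u$, and they contribute nothing unless $w \ge u/3$. Since $\alpha \mapsto l^k\alpha$ preserves measure and $\Phi(j-u, w-u/3) \le \Phi(j,w) - 2ku$, the inductive hypothesis yields
\[ \meas E_1 \le \mu \sum_{u \ge 1} Y^{(1-k)u} \le \mu/2. \]

Now let $\alpha \in E \setminus E_1$. For every value $m$ of $x_J$, inclusion--exclusion over the primes dividing $m$ gives
\[ G_{I,m}(\alpha) \ge \lambda_j - \sum_{\varnothing \ne U \subseteq J} Y^{-|U|/2}Y^{|U|/3}\lambda_j \ge \tfrac 12 Y^{-w}. \]
Also, by \eqref{eq:Mink}, the inequality $G_{I \setminus J}(m^k\alpha) \ge \lambda_{j-b}$ holds for a proportion at least $\lambda_j - \lambda_{j-b} \ge Y^{-w}/n$ of the values $m$. For a fixed $m$, the $\alpha \in E \setminus E_1$ that satisfy it form a set with at most $\mathcal N(j,b,w)$ points in each fibre. By the inductive hypothesis, this set has measure at most $\mathcal N(j,b,w)m^{-k}Y^{\Phi(j-b,w) - k(j-b)}$. As $m \ge Y^b$, averaging over $m$ and using \eqref{eq:step} gives $\meas(E \setminus E_1) \le n\mu/Y \le \mu/2$.
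\end{proof}

\begin{lemma}\label{lem:medium}
Let $Y \in \mathbb N$, $A = Y^{20k}$ and $1 \le j \le n \le k^{1/4}$. Then, for $0 < \lambda \le Y^{-1/5}$, one has
\[ \meas\{ \alpha \in \mathbb T : G_j(\alpha) \ge \lambda \} \le Y^{-kj}\lambda^{-50k}. \]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:descent} with $\Phi(j,w) = 6k(w+1) + j\sqrt k$ and $b = 1$. In verifying \eqref{eq:step}, we may assume that $j \ge 4w+4$. Let $|I| = j$ and $X = 3Y^j$, and let $m = p$ be one of our primes. With $x, x'$ independent copies of $x_I$ and $v = x^k - x'^k$, we have
\[ G_{I,p}(\alpha)^2 = \E\, \mathbf 1_{p \nmid xx'} D(\alpha v). \]

Let $p^i$ be the least power of $p$ exceeding $kX$, and let $p^h \,\|\, k$. If $p \nmid xx'$ and $p^i \mid v$, then $(x'/x)^{p-1} \equiv 1 \pmod{p^{i-h}}$. Since $p^{i-h} > X$, each $x$ leaves fewer than $p$ choices for $x'$. These pairs therefore contribute at most $2Y^{1-j/2} \le 2Y^{-2w-1}$. The pairs with $\|\alpha v\| \ge \frac 12 p^{-k}$ contribute at most $p^k/A \le Y^{-2w-1}$.

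Thus, if $G_{I,p}(\alpha) \ge \frac 12 Y^{-w}$, there is a pair $x, x'$ with $p^i \nmid v$ and $\|\alpha v\| < \frac 12 p^{-k}$. A given pair serves at most $(v, p^k) \le kX$ points of a fibre. Hence $\mathcal N(j,1,w) \le kX^3 \le Y^{k^{1/3}}$, and \eqref{eq:step} follows because $w + 1 \le k^{1/4}$. Taking $Y^w = 3/\lambda$, we find that the measure in question is at most $Y^{7k-kj}(3/\lambda)^{6k}$, which suffices.
\end{proof}

\begin{lemma}\label{lem:point}
Let $Y \in \mathbb N$, $A = Y^{20k}$ and $1 \le j \le n$. If $Y^{2-kj}/A < |\alpha| \le Y^{-7k}$, then $G_j(\alpha) \le Y^{-1/5}$.
\end{lemma}

\begin{proof}
Put $Q_j = Y^{2k(1+1/n)^j} \le Y^{6k}$, and let $\mathfrak M_j$ be the set of reals within $Y^{2-kj}/A$ of a rational with denominator at most $Q_j$. The $\alpha$ in the statement lie outside $\mathfrak M_j$, so it suffices to prove that
\begin{equation}\label{eq:ind}
G_j(\alpha) \le 2Y^{-1/4} + jnY^{-1/2} \qquad (\alpha \notin \mathfrak M_j).
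\end{equation}
For distinct $p, p' \in \mathcal P_1$, the number $v = |p^k - p'^k|$ lies in $[Y^{k-1}, Q_1]$. If $\alpha \notin \mathfrak M_1$, then $\|\alpha v\| > Y/A$ for all such $v$. Hence $G_1(\alpha)^2 \le Y^{-1/2} + Y^{-1}$, which proves \eqref{eq:ind} for $j = 1$.

Suppose next that $p^k\alpha \in \mathfrak M_j$ for $n+1$ primes $p \in \mathcal P_{j+1}$. For each of them, $\alpha$ is within $Y^{2-k(j+1)}/A$ of a rational whose denominator divides $q_pp^k$, with $q_p \le Q_j$. These denominators are at most $Y^{8k}$, so the rationals coincide. Their common denominator $q$ satisfies $q \le Q_j \cdot (q, p^k)$ for each $p$. Multiplying these inequalities, we get $q^{n+1} \le Q_j^{n+1}q$. Thus $q \le Q_{j+1}$ and $\alpha \in \mathfrak M_{j+1}$. Consequently, if $\alpha \notin \mathfrak M_{j+1}$, then $p^k\alpha \in \mathfrak M_j$ with probability at most $nY^{-1/2}$, and \eqref{eq:ind} follows from \eqref{eq:Mink} by induction.
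\end{proof}

\begin{lemma}\label{lem:large}
Let $A = 1$, $n = k^6$ and $\log Y \ge k^{20}$. For some integer $s \ll k$, one has
\[ \int_0^1 |g_n(\alpha)|^s \, d\alpha \le Y^{-kn + O(k^2)}. \]
\end{lemma}

\begin{proof}
Let $\theta$ be an integer with $1 \le \theta \le k^{1/4}$. Let $J \subseteq I$, with $|I| = j$ and $1 \le |J| = b \le \theta j/(2k)$, and let $m$ be a value of $x_J$. Put $X = 3Y^j$, so that $m^k \le X^\theta$, and write
\[ S(\xi) = \frac 1X \sum_{x \le X,\ (x,m) = 1} e(\xi x^k). \]
Each reduced class modulo $m$ has at most $k^b$ $k$th roots. Hence, by orthogonality,
\begin{equation}\label{eq:S1}
\sum_{a \bmod m} |S(a/m)|^2 \le 2k^b \le Y.
\end{equation}
We claim that if $(a,q) = 1$, $q \mid m^k$ and $q \nmid m$, then
\begin{equation}\label{eq:S2}
|S(a/q)| \le X^{-1/(C_1\theta^4)}.
\end{equation}

\smallskip

{\sl Case 1:} $q \le X^{1/2}$. There is a prime $p > k$ with $p^2 \mid q$. Let $L = [q,m]$. Replacing $x$ by $x + L/p$ preserves the condition $(x,m) = 1$ and multiplies $e(ax^k/q)$ by a primitive $p$th root of unity that depends only on $x \bmod p$. The sum over a full period thus vanishes, and $|S(a/q)| \le L/X \le X^{-1/4}$.

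{\sl Case 2:} $q > X^{1/2}$. Put $d = 4\theta - 1$ and $r = \prod_{p \mid m} p^{\lfloor v_p(q)/(d+1) \rfloor + 1}$. Then $m \mid r$, $q \mid r^{d+1}$ and $r \le mq^{1/(d+1)} \le X^{1/3}$. On a progression $x = x_0 + rz$ with $(x_0,m) = 1$, the phase $ax^k/q$ agrees modulo $1$ with a polynomial in $z$ of degree $d$ and leading coefficient $a\binom kd x_0^{k-d}r^d/q$. The denominator of this coefficient is $q' = q/(q,r^d)$. It satisfies $q' \le r$ and
\[ q' \ge q^{1/(d+1)}m^{-d} \ge X^{1/(8\theta) - 4\theta^2/k} \ge X^{1/(16\theta)}. \]
Each progression has between $X^{1/2}$ and $X$ terms, so Lemma \ref{lem:Weyl} applies with $\tau = 1/(16\theta)$. As $\log X \ge k^{20}$, it yields \eqref{eq:S2}.

\smallskip

Suppose now that $j \ge C_1\theta^4(2w+2)$, and let $\alpha_1, \dots, \alpha_R$ be distinct points of a fibre of $m$ at which $|g_{I,m}| \ge \frac 12 Y^{-w}$. Every value of $x_I$ has probability at most $(2n^2\log Y)^nY^{-j} \le Y/X$. The Hal\'asz--Montgomery inequality, \eqref{eq:S1} and \eqref{eq:S2} therefore give
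\[ \frac {R^2}{4Y^{2w+1}} \le \sum_{i,i' \le R} |S(\alpha_i - \alpha_{i'})| \le R(RY)^{1/2} + \frac {R^2}{8Y^{2w+1}}. \]
It follows that
\begin{equation}\label{eq:fibre}
\mathcal N(j,b,w) \le Y^{4w+4}.
\end{equation}

Let $C_2 = \max(6, 2C_1)$ and $v = w + k$, and define
\[ \Phi(j,w) = C_2kv(1 + 400\psi), \qquad \psi = \frac {\log(j+1)}{k^{1/4}} + 1 - \Big( 1 + \frac jv \Big)^{-1/4}. \]
Here $0 \le \psi \le 2$, the function $\psi$ is increasing and concave in $j$, and $v\psi$ is non-decreasing in $v$. Thus $\Phi$ has the monotonicity required in Lemma \ref{lem:descent}. If $\Phi(j,w) < kj$, then $j > C_2v$, and we choose
\[ \Theta = \min\big( k, j/(C_2v) \big)^{1/4}, \qquad \theta = \lfloor \Theta \rfloor, \qquad b = \lfloor \theta j/(2k) \rfloor \ge \Theta j/(8k). \]
Then $b \ge 1$ and \eqref{eq:fibre} holds. Moreover, $\partial\psi/\partial j \ge 1/(10C_2\Theta j)$, whence
\[ \Phi(j,w) - \Phi(j-b,w) \ge 5v \ge 5w+5. \]
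This verifies \eqref{eq:step}. With $C_3 = \lceil 801C_2 \rceil$, we conclude that
\[ \meas\{ \alpha \in \mathbb T : |g_n(\alpha)| \ge \lambda \} \le Y^{C_3k^2 - kn}(3/\lambda)^{C_3k} \qquad (0 < \lambda \le 1). \]
The lemma follows with $s = C_3k + 1$ on integrating against $s\lambda^{s-1}$.
\end{proof}

The last two lemmas concern variables that are much smaller than $k$. Let $Y \ge Y_0$ and $r = \lceil \log Y \rceil$. We call $k$ \emph{$Y$-regular} if there is no relation
\begin{equation}\label{eq:rel}
c_0p_0^k + c_1p_1^k + \dots + c_rp_r^k = 0
\end{equation}
with distinct primes $p_i \in (Y, 2Y]$ and integers $c_i$, not all zero, such that $|c_i| \le (Y/2)^{k/(r+1)}$.

\begin{lemma}\label{lem:regular}
Let $n = 1$, $A = 200^k$ and $Y \le \log k$, and suppose that $k$ is $Y$-regular. If $Y^{2-k}/A < |\alpha| \le 1/A$, then $G_1(\alpha) \le Y^{-1/5}$.
\end{lemma}

\begin{proof}
It suffices to show that there are no distinct $p_0, \dots, p_r \in \mathcal P_1$ and integers $b_i$ with
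\begin{equation}\label{eq:near}
|\alpha v_i - b_i| \le Y/A, \qquad v_i = p_i^k - p_0^k \qquad (1 \le i \le r),
\end{equation}
for then $G_1(\alpha)^2 \le rY^{-1/2} + Y^{-1}$. Suppose otherwise, and let $q = \gcd(v_1, \dots, v_r)$. The lattice $\{ \mathbf c \in \mathbb Z^r : \mathbf c \cdot \mathbf v = 0 \}$ has rank $r-1$ and determinant $|\mathbf v|/q$. By regularity, its successive minima $\lambda_1, \dots, \lambda_{r-1}$ are at least $\Lambda/r$, where $\Lambda = (Y/2)^{k/(r+1)} \le e^k$. Minkowski's second theorem now gives
\[ q\lambda_{r-1} \le r^r|\mathbf v|(r/\Lambda)^{r-2} \le r^{2r}4^k\Lambda^3 \le 100^k. \]
In particular, the lattice contains $r-1$ independent vectors $\mathbf c$ of length at most $100^k$. By \eqref{eq:near}, each of them has $|\mathbf c \cdot \mathbf b| < 1$, and so $\mathbf c \cdot \mathbf b = 0$. Hence $\mathbf b = h\mathbf v/q$ for an integer $h$, and $|\alpha - h/q| \le Y^{2-k}/A$. As $q \le 100^k$, this contradicts the hypothesis on $\alpha$, whether or not $h = 0$.
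\end{proof}

\begin{lemma}\label{lem:subspace}
The sum of $1/k$ over all $k \in \mathbb N$ that are not $Y$-regular is at most $\exp(O((\log Y)^4))$.
\end{lemma}

\begin{proof}
We adapt the usual treatment of unit equations. For $\mathbf x \in \mathbb Q^t$, let $|\mathbf x|_v$ be the Euclidean norm when $v = \infty$ and the maximum norm at a finite place $v$, and put $H(\mathbf x) = \prod_v |\mathbf x|_v$. We use the following case of Evertse's quantitative Subspace Theorem \cite{Ev96}. Let $t \ge 2$ and $0 < \eps < 1$, and let $\Sigma$ be a finite set of places containing $\infty$. For $v \in \Sigma$, let $L_{1v}, \dots, L_{tv}$ be independent rational linear forms of height at most $H$. Then the solutions $\mathbf x \in \mathbb Q^t$ of
\begin{equation}\label{eq:Ev}
\prod_{v \in \Sigma} \prod_{i=1}^t \frac {|L_{iv}(\mathbf x)|_v}{|\mathbf x|_v} < H(\mathbf x)^{-t-\eps} \prod_{v \in \Sigma} |\det(L_{1v}, \dots, L_{tv})|_v, \qquad H(\mathbf x) \ge H,
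\end{equation}
lie in at most $(2^{60t^2}\eps^{-7t})^{|\Sigma|}$ proper subspaces. For $t \le r$, $|\Sigma| \le r+2$ and $\eps = 1/(10r)$, this number is at most $\Omega = \exp(O(r^3))$.

There are $\exp(O(r^2))$ choices for the primes that occur in \eqref{eq:rel} with non-zero coefficients. We fix them, say $p_0, \dots, p_h$, and let $\mathcal K$ be the corresponding set of $k$. For each $k \in \mathcal K$, we choose a relation and put $\mathbf u_k = (c_0p_0^k, \dots, c_hp_h^k)$. Then $\prod |c_i| \le (Y/2)^k$, and the coordinates $u_i$ of $\mathbf u_k$ satisfy $0 < |u_i| \le Y^{2k}$. Call a subset of $\mathcal K$ \emph{sparse} if its consecutive elements have ratios at least $100r^2$. Let $L_d$ be the supremum of the sizes of the sparse sets whose vectors span a space of dimension at most $d$. Then $L_0 = 0$, and we shall prove that
\begin{equation}\label{eq:Ld}
L_d \le d(1 + \Omega L_{d-1}) \qquad (1 \le d \le h).
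\end{equation}
Since all the $\mathbf u_k$ lie in a space of dimension $h$, this shows that $\mathcal K$ is covered by $\exp(O(r^4))$ intervals $[k_0, 100r^2k_0]$, and the lemma follows.

List a sparse set counted by $L_d$ in increasing order, and start a new run whenever the span of the vectors seen so far grows. There are at most $d$ runs. Consider a run with first element $k_0$. Its vectors lie in a space $E$ spanned by vectors $\mathbf u_k$ with $k \le k_0$. The coordinate functions are non-zero and dependent on $E$, so after renumbering we have a relation
\[ D_0u_0 = D_1u_1 + \dots + D_tu_t \]
on $E$, with $t \ge 1$, all $D_i \ne 0$, and $u_1, \dots, u_t$ independent on $E$. By Cramer's rule, the $D_i$ can be taken to be integers of size at most $r!\,Y^{2rk_0} \le \exp(3r^2k_0)$. Put $H = \exp(10r^2k_0)$, and let $k$ be a later element of the run, so that $H \le e^{k/10}$.

If $t = 1$, then $p_1^k \mid D_0c_0$, which is impossible as $|D_0c_0| \le H(Y/2)^k$. If $t \ge 2$, let $\mathbf x = (u_1, \dots, u_t)$ and $\Sigma = \{\infty, p_0, \dots, p_t\}$. We take $L_{iv} = u_i$, except that $L_{1p_0} = (D_1u_1 + \dots + D_tu_t)/D_0$. Then
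\[ \prod_{v \in \Sigma} \prod_{i=1}^t |L_{iv}(\mathbf x)|_v \le |c_1 \cdots c_t| \, p_0^{-k} \le 2^{-k}, \qquad \prod_{v \in \Sigma} |\mathbf x|_v \ge H(\mathbf x). \]
The product of the determinants is $|D_1/D_0|_{p_0} \ge e^{-k/10}$, and
\[ H \le 2^k \le p_1^k/|c_2| \le H(\mathbf x) \le e^{3rk}. \]
Hence \eqref{eq:Ev} holds. The later vectors of the run thus lie in at most $\Omega$ proper subspaces of $E$, and \eqref{eq:Ld} follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

If $F$ approximates every non-negative integer $N \le N_1$ to within $B$, and $F'$ represents every integer in $[0,B]$, then $F \oplus F'$ represents every integer in $[0,N_1]$. We construct three kinds of approximating forms and then assemble them.

\subsection{Small integers}\label{s:small}

Let $T = \log\log\log k$, and suppose that $k$ is $Y$-regular for every power of two $Y \in [Y_0, T]$. We show that \emph{some form in $O(k)$ variables represents all $N \le T^k$}.

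Let $n = 1$, $A = 200^k$ and $s = 200k$, and choose $a_1, \dots, a_s \in \{1, \dots, A\}$ uniformly and independently. For each $Y$ as above, put
\[ M_Y = sA(2Y)^k, \qquad \delta_Y = Y^{2-k}/A, \qquad \mathcal I_Y = \int_{\delta_Y < |\alpha| \le 1/A} \prod_{i=1}^s |g_1(a_i\alpha)| \, d\alpha. \]
The expected value of the integrand is at most $G_1(\alpha)^s$, which is at most $Y^{-40k}$ by Lemma \ref{lem:regular}. We can therefore fix the $a_i$ so that $\sum_Y M_Y\mathcal I_Y \le 1/10$. Let $F$ be the resulting form.

Suppose that $3M_{Y_0} \le N \le T^k$, and let $Y$ be the largest power of two with $3M_Y \le N$. Then $Y \le T$, $N \le 2^{k+2}M_Y$ and $(M_Y\delta_Y)^2 = s^24^kY^4 \le 16^k$. We apply Lemma \ref{lem:DH}, with $B = A$ and $V$ the value of $F$ at independent random elements of $\mathcal P_1$, and find that $F \oplus F_0$ approximates $N$ to within $2A+1$. Since $3M_{Y_0} \le Y_0^{4k}$, every $N \le T^k$ is approximated to within $Y_0^{4k}$. The remainders are represented by $O(k)$ further variables with coefficients $1, 2, 4, \dots$.

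\subsection{Intermediate integers}\label{s:medium}

Let $Y \ge Y_0$ be an integer and $n = \lfloor \min(Y^{1/20}, k^{1/4}) \rfloor$. We show, without any regularity assumption, that \emph{some form in at most $209k$ variables approximates all $N \le Y^{kn}$ to within $Y^{30k}$}.

Let $A = Y^{20k}$ and $s = 200k$, and choose $a_1, \dots, a_s \le A$ at random as before. For $1 \le j \le n$, put
\[ M_j = sA(3Y^j)^k, \qquad \delta_j = Y^{2-kj}/A, \qquad \mathcal I_j = \int_{\delta_j < |\alpha| \le Y^{-7k}} \prod_{i=1}^s |g_j(a_i\alpha)| \, d\alpha. \]
By Lemmas \ref{lem:medium} and \ref{lem:point}, the expected value of $\mathcal I_j$ is at most
\[ Y^{-kj} \int_0^{Y^{-1/5}} s\lambda^{s-1-50k} \, d\lambda \le 2Y^{-kj-30k}. \]
Hence we can fix the $a_i$ so that $\sum_j M_j\mathcal I_j \le 1/10$. Let $F$ be the resulting form, and let $V_j$ be its value at $s$ independent copies of $x_{\{1, \dots, j\}}$.

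Suppose that $Y^{30k} < N \le Y^{kn}$. Then $3M_j \le N < 3M_{j+1}$ for some $j < n$. Put $l = \lfloor (N/(3M_j))^{1/k} \rfloor$, so that $1 \le l < Y$. The values of $V = l^kV_j$ are values of $F$, and a change of variable shows that \eqref{eq:DH} holds with
\[ M = l^kM_j, \qquad \delta = l^{-k}\delta_j, \qquad B = l^kY^{7k}. \]
Moreover, $3M \le N \le 2^{k+2}M$ and $(M\delta)^2 = s^29^kY^4 \le 16^kN^{1/k}$. By Lemma \ref{lem:DH}, $F \oplus F_0$ approximates $N$ to within $2Y^{8k} + 1$. For $N \le Y^{30k}$, the value $0$ will do.

\subsection{Large integers}\label{s:large}

We show that \emph{some form in $O(k)$ variables approximates all $N$ to within $\exp(k^{30})$}. For $N > \exp(k^{30})$, set
\[ M = N/3, \quad Z = \lfloor M^{1/k}/9 \rfloor, \quad n = k^6, \quad Y = Z^{1/n}, \quad \delta = Z^{1/4-k}, \quad B = \exp(k^8). \]
Then $\log Y \ge k^{20}$, $M \le (10Z)^k$ and $(M\delta)^2 \le Z \le N^{1/k}$. With $s$ as in Lemma \ref{lem:large}, let $V$ be the sum of the $k$th powers of $s$ copies of $x_{\{1, \dots, n\}}$ and of $3k+2$ uniformly random integers from $(Z, 2Z]$, all independent. Then $V \le M$ and
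\[ \E\, e(\alpha V) = g_n(\alpha)^sf(\alpha)^{3k+2}, \qquad f(\alpha) = \frac 1Z \sum_{Z < z \le 2Z} e(\alpha z^k). \]
By Lemma \ref{lem:DH}, it suffices to prove \eqref{eq:DH}. Dirichlet's theorem provides coprime $a, q$ with $q \le 1/\delta$ and $|\alpha - a/q| \le \delta/q$.

If $q > Z^{1/4}$, Lemma \ref{lem:Weyl} gives $|f(\alpha)| \le Z^{-1/k^3} = Y^{-k^3}$. By Lemma \ref{lem:large}, such $\alpha$ contribute at most $Z^{-k}Y^{-k^3 + O(k^2)} \le 1/(20M)$.

Suppose that $q \le Z^{1/4}$. As $\delta < |\alpha| \le 1/B$, we have $0 < |a| \le q$ and $q \ge B/2$. The proof of Theorem 4.2 in \cite{Va97} gives
\[ \bigg| \sum_{z=1}^q e(az^k/q) \bigg| \le k^{k^6}q^{1-1/k}. \]
Splitting $(Z, 2Z]$ into blocks of length $q$, we deduce that
\[ |f(\alpha)| \le k^{k^6}q^{-1/k} + O(k2^kZ^{-1/2}) \le 2k^{k^6}q^{-1/k}. \]
The frequencies of $f$ are at least $Z^{k-1}$ apart, so the integral of $|f|^2$ over an interval of length $2\delta$ is $O(Z^{-k})$. Hence, these $\alpha$ contribute
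\[ \ll Z^{-k}\big( 2k^{k^6} \big)^{3k} \sum_{q \ge B/2} q^{-2}, \]
which is again at most $1/(20M)$. This establishes \eqref{eq:DH}.

\subsection{Completion of the proof}\label{s:end}

Suppose that a form represents all $N \le Y_1^{30k}$, where $Y_1 \ge Y_0$ is an integer. Define
\[ n_i = \big\lfloor \min( Y_i^{1/20}, k^{1/4} ) \big\rfloor, \qquad Y_{i+1} = \big\lfloor Y_i^{n_i/30} \big\rfloor. \]
By \S\ref{s:medium}, adjoining $209k$ variables extends the range of represented integers from $Y_i^{30k}$ to $Y_{i+1}^{30k}$. If $Y_i < k^5$, then $Y_{i+1} \ge \exp(Y_i^{1/20})$, and hence
\begin{equation}\label{eq:tower}
Y_{i+1}^{1/40} \ge \exp\big( Y_i^{1/40} \big).
\end{equation}
If $Y_i \ge k^5$, then $\log Y_{i+1} \ge k^{1/5}\log Y_i$, so that $150$ further steps carry us beyond $\exp(k^{30})$. Adjoining the form from \S\ref{s:large} then produces a universal form. Altogether we have added $O(i_0k)$ variables, where $i_0$ is the least index with $Y_{i_0} \ge k^5$.

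Let $\mathcal E$ consist of the large $k$ for which the hypothesis of \S\ref{s:small} fails. With $T_1 = \log\log\log K$ and $K$ large, Lemma \ref{lem:subspace} gives
\[ \sum_{k \in \mathcal E,\ k \le K} \frac 1k \le T_1\exp\big( O((\log T_1)^4) \big) \ll \log\log K. \]
For large $k \notin \mathcal E$, we start from the form of \S\ref{s:small}, with $Y_1 = \lfloor (\log\log\log k)^{1/30} \rfloor$. Then $i_0 \le 5$ by \eqref{eq:tower}, and so $s(k) \ll k$. For bounded $k$, the inequality $s(k) \le g(k)$ suffices. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Theorem \ref{thm2}}

We may assume that $k$ is large. A form in $O(k)$ variables with coefficients $1, 2, 4, \dots$ represents all $N \le Y_0^{30k}$. We start the construction of \S\ref{s:end} from this form, with $Y_1 = Y_0$. By \eqref{eq:tower}, we have $i_0 \ll \log^* k$, and the theorem follows. \qed

\subsection{Theorem \ref{thm3}}

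Suppose that \eqref{eq:form} is universal and that exactly $u$ of its coefficients are at least $(3/2)^k$. In a representation of an integer less than $2^k$, every variable is $0$ or $1$, and the terms with the smaller coefficients sum to at most $s(3/2)^k$. Thus,
\[ 2^k \le 2^u(s+1)(3/2)^k. \]
In a representation of an integer less than $3^k$, every variable is at most $2$, and the $u$ variables with large coefficients are at most $1$. Thus, $3^k \le 2^u3^{s-u}$. Eliminating $u$, we obtain
\[ s \ge k + \log_3(3/2)\big( k\log_2(4/3) - \log_2(s+1) \big). \]
Since $\log_3(3/2)\log_2(4/3) = 0.153\dots$, the theorem follows. \qed

\end{document}
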